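\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\tW}{\widetilde{W}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\RStacks}{RingStacks}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\prim}{prim}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
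\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[subsubsection]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Ring lines and the connected component of $\Sigma''$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Drinfeld's stack $\Sigma''$ is known to embed into the stack of ring stacks. We study all ring stacks that have a chart by the affine line, and we determine the connected component $\Xi''$ of their moduli which contains $\Sigma''$. The stack $\Sigma''$ is governed by a factorization of one ghost component of a primitive Witt vector. The stack $\Xi''$ is governed by independent factorizations of all of them.

We deduce a fiberwise criterion for a ring stack to come from $\Sigma''$. We also describe the remaining weightwise finite components recursively, by matrix factorizations.
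\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Fix a prime $p$. All base schemes in this article are $p$-nilpotent, and all stacks are fpqc stacks.

The stacky approach to prismatic cohomology is due to V.~Drinfeld \cite{Dr} and to B.~Bhatt and J.~Lurie \cite{BL}. In \cite{Dr} it is built on three stacks $\Sigma,\Sigma',\Sigma''$. The last one (the syntomification of $\BZ_p$, in the language of \cite{Bh}) carries a ring stack. So for each $S$ there is a functor
\begin{equation}\label{e:functor}
\Sigma''(S)\to\RStacks_S .
\end{equation}
Drinfeld factored it through a category of quasi-ideals $\cQ(S)$ and proved that $\Sigma''(S)\to\cQ(S)$ is fully faithful \cite[Thm.~8.4.7]{Dr}. Hoping to interpret $\Sigma''$ as a moduli stack of ring stacks, he asked whether \eqref{e:functor} is fully faithful \cite[Question~8.3.6]{Dr}. D.~Lahoti and D.~Manam \cite{LM} proved that it is. They also showed that membership in its essential image depends only on the multiplicative monoid stack.

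These results concern the ring stacks that come from $\Sigma''$. In this article we classify a much larger class, which is defined by a condition on the underlying stack. It turns out that $\Sigma''$ is neither open nor closed in the resulting moduli stack, and that the connected component containing it has a simple description.

We use the terminology of \cite{Dr}. In particular, a $W_S$-module is an affine commutative group scheme with an action of the Witt ring scheme $W_S$. A linear map $d:M\to W_S$ is a quasi-ideal if $d(x)y=d(y)x$, and then $\Cone(d)$ is a ring stack. We write $x_0,x_1,\ldots$ for the coordinates on $W$ and $w_0,w_1,\ldots$ for the ghost components. The set $W_{\prim}(S)$ consists of Witt vectors with $x_0$ locally nilpotent and $x_1$ invertible. The kernel of $F:W_S\to W_S$ is $W^{(F)}_S=(\BG_a^\sharp)_S$.

\subsection{Ring lines}
We say that a morphism of stacks is \emph{locally free} if its base change to any affine scheme $\Spec T$ is the spectrum of a $T$-algebra which is projective as a $T$-module. The rank may be infinite. By the Raynaud--Gruson theorem \cite[Tag 05A9]{St}, this property is fpqc-local on the target.

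\begin{defin}\label{d:line}
A \emph{chart} of an $S$-stack $\sR$ is a locally free morphism $\BA^1_S\to\sR$ which, for each algebraically closed field $k$ over $S$, maps $k$ bijectively onto the set of isomorphism classes of $\sR(k)$. A \emph{ring line} over $S$ is a ring stack whose underlying stack has a chart fpqc-locally on $S$.
\end{defin}

A chart is not required to respect addition or multiplication.

\subsubsection{The band}
We will see in \S\ref{sss:fibers} that a ring line over an algebraically closed field is a gerbe over the ring scheme $\BG_a$. Its \emph{band} $G:=\Aut(0)$ is an affine $\BG_a$-module scheme, so $\cO(G)$ is graded by the non-negative integers. We say that a ring line over $S$ is \emph{balanced} if at every geometric point of $S$ each graded piece of $\cO(G)$ has dimension $1$.

The condition holds if $G=\BG_a^\sharp$. It also holds if $G$ is $\BG_a$, or the product of copies of $\alpha_p$ of weights $1,p,p^2,\ldots$

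\subsection{The c-stacks $\Xi'$ and $\Xi''$}
\subsubsection{Balanced modules}
Let $M$ be a $W_S$-module. The Teichm\"uller elements give a grading $\cO(M)=\bigoplus_{i\ge0}H_i$ by \emph{weights}, with $H_0=\cO_S$. We call $M$ \emph{weightwise finite} if each $H_i$ is a vector bundle of finite rank, and then we set $h_M:=\sum_i(\rk H_i)t^i$. We call $M$ \emph{balanced} if, moreover,
\[
h_M=h_W=\prod_{n\ge0}(1-t^{p^n})^{-1}.
\]
A linear map $d:M\to W_S$ is \emph{primitive} if on each geometric fiber its image contains $VW$ and is different from $W$.

\subsubsection{Definition of $\Xi'$ and $\Xi''$}\label{sss:Xi}
Let $\Xi'(S)$ be the category of primitive quasi-ideals $(M,d)$ in $W_S$ with $M$ balanced.

Let $\tW$ be the projective limit of $W$ along $F$, and let $\pi:\tW\to W$ be the projection. An object of Drinfeld's category $\cQ(S)$ is a ring scheme locally isomorphic to $\tW_S$ together with a flat affine quasi-ideal in it. A flat quasi-ideal $M$ in $W_S$ gives the object
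\[
\Phi(M):=(\tW_S,\;M\times_{W_S}\tW_S)\in\cQ(S).
\]
Let $\Xi''(S)\subset\cQ(S)$ be the full subcategory of objects that fpqc-locally come from $\Xi'$.

One has $\Sigma'\subset\Xi'$ (see \S\ref{ss:criterion}), so Drinfeld's theorem identifies $\Sigma''$ with a substack of $\Xi''$.

\begin{thm}\label{t:A}
(i) The functor $\Cone:\Xi''(S)\to\RStacks_S$ is fully faithful. Its essential image consists of all balanced ring lines.

(ii) The morphism $\Xi'\to\Xi''$ is \'etale and surjective.
\end{thm}

\subsection{Explicit description of $\Xi'$}
The next theorem is the main point of the article.

\begin{thm}\label{t:B}
Let $\xi\in W_{\prim}(S)$. The following two groupoids are canonically equivalent, compatibly with base change:

(a) the groupoid of factorizations $W_S\overset{m}\longrightarrow M\overset{d}\longrightarrow W_S$ of $\xi$ through a balanced $W_S$-module;

(b) the groupoid of sequences of factorizations
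\[
\cO_S\overset{v_n^+}\longrightarrow\sL_n\overset{v_n^-}\longrightarrow\cO_S,\qquad v_n^-v_n^+=w_n(\xi),\qquad n=0,1,2,\ldots,
\]
where the $\sL_n$ are line bundles.

In (a), the pair $(M,d)$ is automatically a quasi-ideal. It is primitive if and only if at each point of $S$ some $v_n^-$ vanishes.
\end{thm}

A \emph{framing} of a quasi-ideal $(M,d)$ is a section $m$ of $M$ with $d(m)\in W_{\prim}(S)$. Suppose that $M$ is flat and $d$ is primitive. Then $d^*x_0$ vanishes at all points of $M$, so the scheme of framings is the open subscheme of $M$ on which $d^*x_1$ is invertible. It is affine and faithfully flat over $S$. Thus Theorems~\ref{t:A} and \ref{t:B} give the following atlas.

\begin{cor}
Let $\Xi'_+$ be the stack of collections $(\xi,(\sL_n,v_n^\pm)_{n\ge0})$ as in Theorem~\ref{t:B} such that at each point some $v_n^-$ vanishes. Then $\Xi'_+$ is affine and faithfully flat over $\Xi'$. In particular, it is flat and surjective over the stack of balanced ring lines. \qed
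\end{cor}

Drinfeld's cover $\Sigma'_+\to\Sigma'$ from \cite[\S5.14]{Dr} uses a factorization of $w_0(\xi)$ only. It corresponds to the locus where $v_n^+$ is invertible for all $n\ge1$.

\subsection{The position of $\Sigma''$ in $\Xi''$}

\begin{thm}\label{t:criterion}
A ring stack over $S$ is in the essential image of \eqref{e:functor} if and only if it is a ring line whose band at every geometric point is isomorphic to $\BG_a^\sharp$ as a graded group scheme.
\end{thm}

Both conditions depend only on the multiplicative monoid stack, so this implies the criterion of \cite{LM} for $\Sigma''$. Here multiplication is used only over algebraically closed fields.

\subsubsection{Notation}
Let $k$ be an algebraically closed field of characteristic $p$. Let $\kappa=(\kappa_0,\kappa_1,\ldots)$ be a sequence of symbols $-,0,+$ with $\kappa_0\ne-$. In Theorem~\ref{t:B} take $\xi=p$, and let $(v_n^-,v_n^+)$ be $(1,0)$, $(0,0)$ or $(0,1)$ according as $\kappa_n$ is $-$, $0$ or $+$. Denote the resulting ring line over $k$ by $\sR_\kappa$.

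We call a ring line \emph{weightwise finite} if fpqc-locally it is the cone of a weightwise finite quasi-ideal in $W$.

\begin{thm}\label{t:points}
(i) Each balanced ring line over $k$ is isomorphic to some $\sR_\kappa$. Distinct sequences give non-isomorphic ring lines, except for the pair $(0,-,-,\ldots)$ and $(+,-,-,\ldots)$.

(ii) $\sR_\kappa$ comes from $\Sigma''$ if and only if $\kappa_n=+$ for all $n\ge1$.

(iii) Each $\sR_\kappa$ lifts to $\Spf W(k)[\sqrt p]$, and is joined to $\sR_{(0,0,\ldots)}$ by a balanced ring line over $\BA^1_k$.

(iv) If a weightwise finite ring line over a connected noetherian scheme is balanced at one point, then it is balanced.
\end{thm}

Parts (iii) and (iv) are what we mean by saying that $\Xi''$ is the connected component containing $\Sigma''$. It has uncountably many points, while $\Sigma''$ has two. It also contains the ring stacks built from the ramified Witt vectors of any local field of residue characteristic $p$, including $\BF_q((\varpi))$; see \S\ref{sss:ramified}.

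\subsection{The other components}
The results of \S\ref{s:lines} show that \emph{every} ring line comes from $\cQ(S)$, with the same morphisms. Theorem~\ref{t:tower} classifies all weightwise finite framed quasi-ideals, balanced or not. They are built in steps, and the $n$-th step is the choice of a matrix factorization of $w_n(\xi)$ subject to one explicit tensor equation. Outside the balanced component this description is only recursive: we do not give a closed form.

\subsection{Relation to earlier work}
The idea of recovering $\tW\to\sR$ from the tilt of $\sR$, used in Proposition~\ref{p:ff}, is taken from \cite{LM}. That article also credits A.~Mathew with an independent proof of full faithfulness. The treatment of $W$-modules as graded Hopf algebras follows \cite{Mo} and \cite[\S1.2]{LM}. Over a perfect field such Hopf algebras were described by C.~Schoeller \cite{Sch} (see also \cite{Ba}), and we use this description at one step.

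The polyfiltered Cartier--Witt divisors of \cite[\S1.3]{LM} enlarge $\Sigma'$ in another way: they form a chain of copies of $\Sigma'$ (compare \cite{Zh}). Framings imitate Drinfeld's $\Sigma'_+$. The induction in \S\ref{s:Hopf} is modeled on Reedy's latching and matching objects, and the equations in Theorem~\ref{t:B} resemble those of Oort and Tate \cite{OT}.

\subsection{Organization of the article}
In \S\ref{s:lines} we prove Theorem~\ref{t:A}. In \S\ref{s:Hopf} we explain how to build a $W$-module one weight at a time. In \S\ref{s:framed} we prove Theorems~\ref{t:tower} and~\ref{t:B}; this does not depend on \S\ref{s:lines}. In \S\ref{s:position} we prove Theorems~\ref{t:criterion} and \ref{t:points} and give examples.

\section{From ring lines to quasi-ideals}\label{s:lines}
\subsection{Set-up}\label{ss:setup}
A ring stack is a sheaf of $1$-truncated animated rings. We write $\pi_0\sR(T)$ for the ring of isomorphism classes of $\sR(T)$. Passing to the fiber over $0$ identifies epimorphisms $C\to\sR$, where $C$ is a sheaf of rings, with quasi-ideals in $C$. Under this identification $2$-commutative squares correspond to morphisms of quasi-ideals; see \cite{Dr2}. By a \emph{presentation} of $\sR$ we mean any ring homomorphism $\theta:W_S\to\sR$.

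Let $\sR$ be a ring line. After fpqc localization, $S=\Spec R$ and there is a chart $u$. It is affine and faithfully flat, and therefore $\sR$ has affine diagonal. After further localization, $0$ and $1$ lift to sections of $\BA^1_S$. These sections are disjoint, since $\pi_0\sR(k)$ is not the zero ring. So we can arrange that $u(0)\simeq0$ and $u(1)\simeq1$. We work in this situation whenever the question is local.

\subsection{A homomorphism from $\sR$ to $\BG_a$}

\begin{lem}\label{l:field}
Let $k$ be an algebraically closed field of characteristic $p$. Suppose that elements $x\oplus y$ and $x\odot y$ of $k[x^{1/p^\infty},y^{1/p^\infty}]$ define a commutative ring structure on the set $k$, with zero $0$ and unit $1$. Then $x\oplus y=x+y$ and $x\odot y=xy$.
\end{lem}

\begin{proof}
An element of $k[x^{1/p^\infty}]$ which vanishes at $0$ and defines a bijection of $k$ has the form $cx^{p^i}$, because a bijective separable polynomial has degree $1$. Hence if $g(0,y)=0$ and $g(-,y)$ is bijective for almost all $y$, then $g=c(y)x^{p^i}$.

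For $g=(x\oplus y)-y$, the function $c$ has no zeros, so it is constant. Setting $y=0$ gives $g=x$. Now let $g=x\odot y$. If $y\ne0$, then $g(-,y)$ is non-constant, hence surjective. So $y$ is invertible for $\odot$, and $g(-,y)$ is bijective. The identities $g(x,1)=x$ and $g(1,y)=y$ now give $g=xy$.
\end{proof}

\begin{lem}\label{l:rho}
Over $S\otimes\BF_p$ there is a ring homomorphism $\rho:\sR\to\BG_a$ such that $\rho(u(x))=x^q$ for some power $q$ of $p$.
\end{lem}

\begin{proof}
We can assume that $p=0$ in $R$. The difference of the two coordinates on the affine scheme $\BA^1\times_\sR\BA^1$ vanishes at all geometric points, so it is nilpotent. Hence for some $q$ the function $x^q$ descends to a function $\rho$ on $\sR$. By Lemma~\ref{l:field}, the polynomials
\[
\rho(u(x)+u(y))-(x+y)^q,\qquad \rho(u(x)u(y))-(xy)^q
\]
vanish at all geometric points of $\BA^2_S$. So they become zero when $q$ is increased.
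\end{proof}

For any $R$-algebra $T$ we get a ring homomorphism $\rho_T:\pi_0\sR(T)\to T/p$. Its image contains all $q$-th powers.

\begin{lem}\label{l:nil}
There is an integer $\nu$ such that $a^\nu=0$ for all $T$ and all $a\in\Ker\rho_T$.
\end{lem}

\begin{proof}
Choose $N$ so that $x^q\in pT$ implies $x^N=0$ for all $R$-algebras $T$. Let $y_1,\ldots,y_N$ be coordinates on $\BA^N_S$, and let $Y_j$ be the subscheme $y_1\cdots y_j=0$. We claim that $u(y_1)\cdots u(y_N)$ is isomorphic to $0$ over each $Y_j$.

There is such an isomorphism over each coordinate hyperplane. Suppose we have one over $Y_j$, and let $Y$ be the hyperplane $y_{j+1}=0$. On $Y_j\cap Y$ the two isomorphisms differ by an automorphism of $0$. It extends to $Y_j$, since $Y_j\cap Y$ is a retract of $Y_j$. So we can make the two isomorphisms agree. They glue over $Y_{j+1}$, because $\sR$ has affine diagonal and $\cO(Y_{j+1})=\cO(Y_j)\times_{\cO(Y_j\cap Y)}\cO(Y)$. This proves the claim.

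If $a\in\Ker\rho_T$, then fpqc-locally $a\simeq u(x)$ with $x^N=0$. By the claim, $b:=a^N$ is locally zero. The locally zero elements of $\pi_0\sR(T)$ form the group $H^1(\Spec T,\Aut(0))$. The element $b$ acts by zero on the sheaf $\Aut(0)$, hence on this group. So $b^2=0$.
\end{proof}

\subsection{Existence of a presentation}

\begin{prop}\label{p:exists}
Every ring line has a presentation fpqc-locally on the base.
\end{prop}

\begin{proof}
We construct $W(T)\to\sR(T)$ functorially in $T$. By the Yoneda lemma, it is enough to let $T$ run through a small full subcategory of $R$-algebras containing the coordinate rings of the powers of $W_S$.

Put $B=\pi_0\sR(T)$ and $J=\Ker\rho_T$, and note that $p\in J$. The map $T\to B/J$ given by $u$ is a ring homomorphism, because its composite with $B/J\hookrightarrow T/p$ is $x\mapsto x^q$. By Lemma~\ref{l:nil}, the ghost component $w_{2\nu}:W(B)\to B$ kills $W(J)$. So we get a functorial homomorphism
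\[
g:W(T)\to W(B/J)\to B.
\]

Now $\sR(T)$ is a square-zero extension of $B$ by $\pi_1[1]$, where the $B$-module $\pi_1=\pi_1\sR(T)$ is killed by $p^\nu$. The obstruction to lifting $g$ is a morphism $\mathbb L_{W(T)/\BZ}\to\pi_1[2]$ in the derived category of diagrams of modules indexed by $T$. The obstruction for $gF^\nu$ is its composite with the differential of $F^\nu$.

This differential is divisible by $p^\nu$, functorially in $T$. Indeed, compute the cotangent complex from the standard resolution of the $\delta$-ring $W(T)$ by free $\delta$-rings, which are polynomial rings. On their differentials Frobenius acts by $df\mapsto p(f^{p-1}df+d\delta(f))$. So the obstruction for $gF^\nu$ vanishes.
\end{proof}

\subsection{The fiber of a presentation}

\begin{prop}\label{p:fiber}
Let $\theta$ be any presentation of a ring line $\sR$. Then the morphism $\tau:\BA^1_S\to\sR$ given by $\tau(s)=\theta([s])$ is a chart. The fiber $(M,d)$ of $\theta$ is a primitive quasi-ideal, $M$ is locally free over $S$, and $\sR=\Cone(d)$.
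\end{prop}

\begin{proof}
The question is local. By \cite[Prop.~C.1.1]{Dr}, every ring homomorphism $W\to\BG_a$ over $S\otimes\BF_p$ is locally $x\mapsto x_0^{p^j}$. So we can assume that $\rho\tau(s)=s^{p^j}$. In particular, $\tau$ is bijective on geometric points.

Let $B$ be the coordinate ring of $\BA^1\times_{\tau,\sR,u}\BA^1$, with coordinates $s$ and $x$ on the two factors. In $B$ we have $x^q\equiv s^{p^j}$ modulo $p$. Hence $x^{q_1}=s^{q_2}$ for some powers $q_1,q_2$ of $p$. Since $B$ is projective over $R[s]$, it is projective over $R':=R[x^{q_1}]$. Consider the exact sequence of $R[x]$-modules
\[
0\to B\to\Hom_{R'}(R[x],B)\to B'\to0,
\]
which splits over $R'$. The middle term is isomorphic to $R[x]\otimes_{R'}B$, so it is projective. The module $B'$ is projective over $R$, so it has projective dimension $\le1$ over $R[x]$. Hence $B$ is projective over $R[x]$. By descent along $u$, the morphism $\tau$ is a chart.

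It follows that $\theta$ is an epimorphism, so $\sR=\Cone(d)$. Writing Witt vectors as $[s]+Vy$, we identify $M$ with the base change of $\tau$ along $-\theta:VW_S\to\sR$. So $M$ is locally free over $VW_S$, hence over $S$. At a geometric point, $\rho_k$ is bijective, so $\theta(p)\simeq0$. Thus the image of $d$ contains $pW=VW$. It is not all of $W$, because $\sR$ has nonzero fibers.
\end{proof}

\subsubsection{Geometric fibers}\label{sss:fibers}
Let $(M,d)$ be a primitive quasi-ideal over an algebraically closed field. Then $\im(d)/VW$ is a proper graded subgroup of $\BG_a$. So $\im(d)$ is given by the equation $x_0^{p^e}=0$ for some $e\ge0$, which we call the \emph{index} of $d$. The function $x_0^{p^e}$ identifies $W/\im(d)$ with the ring scheme $\BG_a$, and $\Cone(d)$ is a gerbe over it with band $G=\Ker d$. Let $h_G$ be the Hilbert series of $\cO(G)$ for the grading defined by this $\BG_a$. Hilbert series are multiplicative in exact sequences, so $h_M$ has finite coefficients if and only if $h_G$ does, and then
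\begin{equation}\label{e:hilb}
h_M(t)=h_W(t)\cdot(1-t^{p^e})\,h_G(t^{p^e}).
\end{equation}

\begin{cor}\label{c:balanced}
In Proposition~\ref{p:fiber}, $\sR$ is balanced if and only if $M$ is.
\end{cor}

\begin{proof}
By \eqref{e:hilb}, we only need to know that a projective module whose fibers have constant finite dimension is finitely generated. Near any point it splits off a free module of that rank. The complement is projective with zero fibers, so it is zero.
\end{proof}

\begin{prop}\label{p:converse}
The cone of a weightwise finite primitive quasi-ideal is a ring line.
\end{prop}

\begin{proof}
We show that $\tau:\BA^1\to\Cone(d)$, $s\mapsto[s]$, is a chart. Over an algebraically closed field, $G$ is the limit of a sequence of algebraic groups with surjective transition maps, so $G$-torsors are trivial. By \S\ref{sss:fibers}, $\tau$ is therefore bijective on geometric points.

The base change of $\tau$ to $W$ is the map $\BA^1\times M\to W$, $(s,y)\mapsto[s]+d(y)$. It makes $B=R[s]\otimes\cO(M)$ a graded module over $A=\cO(W_R)$. On a geometric fiber it is the composite of the flat map to $\BA^1\times\im(d)$ and a base change of $s\mapsto s^{p^e}$. So on each fiber $B$ is a flat graded $A$-module, hence a free one. Over a local ring of $R$, a lift of a homogeneous basis is a basis, as one checks in each weight. Thus $C=B\otimes_AR$ is weightwise projective. Any graded splitting $C\to B$ gives an isomorphism $A\otimes C\simeq B$, so $B$ is projective over $A$.
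\end{proof}

\subsection{Proof of Theorem~\ref{t:A}}

\begin{prop}\label{p:ff}
Let $\theta_1,\theta_2$ be presentations of ring lines $\sR_1,\sR_2$, with fibers $M_1,M_2$. Then composition with $\theta_2\pi$ is an equivalence $\Hom(\tW_S,\tW_S)\to\Map(\tW_S,\sR_2)$, and
\[
\Hom_{\cQ(S)}(\Phi(M_1),\Phi(M_2))\simeq\Map(\sR_1,\sR_2).
\]
\end{prop}

\begin{proof}
The question is local. For a ring $B$, let $B^\flat$ be the limit of $B/p$ along Frobenius. We use two standard facts (see \cite[\S3.1]{BMS} and \cite[\S1.1]{LM}). First, $\tW(T)\simeq W(T^\flat)$ for $p$-nilpotent $T$, and the projection $\tW(T)\to T/p$ induces an isomorphism of tilts. Second, if $B_0$ is a perfect $\BF_p$-algebra and $B$ is a $p$-complete animated ring, then $\Map(W(B_0),B)=\Hom(B_0,(\pi_0B)^\flat)$.

By Lemmas~\ref{l:rho} and \ref{l:nil}, $\rho_T$ induces an isomorphism of tilts. The composite $\rho_T\theta_2\pi$ is the projection followed by a power of Frobenius. So $\tW(T)\to\pi_0\sR_2(T)$ also induces an isomorphism of tilts. Hence
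\[
\Map(\tW(T'),\tW(T))\to\Map(\tW(T'),\sR_2(T))
\]
is an equivalence for all $T,T'$. A space of natural transformations is a limit of such mapping spaces, so the first assertion follows.

A morphism $\Phi(M_1)\to\Phi(M_2)$ consists of $f:\sR_1\to\sR_2$ and a lift of $f\theta_1\pi$ along $\theta_2\pi$. By the first assertion, the space of such lifts is contractible.
\end{proof}

\subsubsection{Proof of (i)}
By Proposition~\ref{p:converse} and \eqref{e:hilb}, the functor takes values in balanced ring lines. It is fully faithful by Proposition~\ref{p:ff}. It is locally essentially surjective by Propositions~\ref{p:exists} and \ref{p:fiber} and Corollary~\ref{c:balanced}. Both sides are stacks, so it is an equivalence.

\subsubsection{Proof of (ii)}\label{sss:etale}
By Proposition~\ref{p:fiber} and Corollary~\ref{c:balanced}, the fiber of $\Xi'\to\Xi''$ over $\sR$ is the stack of presentations of $\sR$. It is locally non-empty. The homomorphisms $\tW\to\sR$ form a torsor under $F^\BZ$, which is \'etale over $S$; this follows from Proposition~\ref{p:ff} and \cite[Prop.~8.4.2, Cor.~8.4.3]{Dr}. We show that $\theta\mapsto\theta\pi$ is an open immersion into this torsor. We can fix one presentation $\theta$, with fiber $(M,d)$ and $H=\cO(M)$.

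Let $K=\Ker\pi=\varprojlim_j\Ker F^j$. A factorization of $\theta\pi$ through $\pi$ is the same as a linear lift of $K\hookrightarrow\tW$ to $M\times_W\tW$. Two lifts differ by a linear map $K\to M$. Suppose this map is nonzero, and let $N>0$ be the lowest weight in which it is nonzero on $H$. We get a nonzero additive function on $K$, which comes from an additive function of weight $p^jN$ on some $\Ker F^j$. But additive functions on $W^{(F)}=\BG_a^\sharp$ have weight $1$. So for $j>0$ our function descends along $F$ to $\Ker F^{j-1}$, and by induction it is zero. This contradiction shows that $\theta\mapsto\theta\pi$ is a monomorphism.

It remains to find where $\theta\pi F^j$ factors through $\pi$. For $j\ge0$ it always does. For $j=-1$ it does if and only if $\theta$ factors through $F$, i.e., $W^{(F)}\hookrightarrow W$ lifts to $M$. The graded dual of $\cO(W^{(F)})$ is the polynomial algebra on a primitive element of weight $1$. Since graded homomorphisms are automatically linear (see \S\ref{ss:action}), we get $\Hom_W(W^{(F)},M)=H_1^*$. So the lift exists exactly where $d^*x_0$ generates the line bundle $H_1$. This is an open condition. For $j<-1$ one repeats the argument. \qed

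\section{Building a $W$-module one weight at a time}\label{s:Hopf}
\subsection{Truncated Hopf algebras}
Let $R$ be a $p$-nilpotent ring. By a \emph{Hopf algebra} we mean a commutative and cocommutative graded Hopf algebra $H=\bigoplus_{i\ge0}H_i$ (without signs) such that $H_0=R$ and each $H_i$ is finitely generated projective. A \emph{Hopf algebra of level $N$} consists of the same data and axioms in total weight $\le N$. Both notions are stable under weightwise duality $H\mapsto H^*$.

\subsubsection{The map $\sigma:L\to Z$}\label{sss:LZ}
Let $H$ have level $N-1$, and consider $\bigoplus_{0<i<N}H_i\otimes H_{N-i}$. Let $L=L(H)$ be its quotient by the relations $x\otimes y=y\otimes x$ and $xy\otimes z=x\otimes yz$. Dually, let $Z=Z(H):=L(H^*)^*$ be the submodule of symmetric cocycles.

If $x,y$ have positive weights with sum $N$, then the components of $\Delta(x)\Delta(y)$ in $H_i\otimes H_{N-i}$, $0<i<N$, are already defined. The resulting map kills the above relations. By duality it takes values in $Z$. So we get a map $\sigma:L\to Z$, functorial in $H$.

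To extend $H$ to level $N$ is the same as to give a factorization
\begin{equation}\label{e:reedy}
L\overset{\mu}\longrightarrow H_N\overset{\Delta}\longrightarrow Z
\end{equation}
of $\sigma$ through a finitely generated projective module. Indeed, $\mu$ is a commutative associative product, $\Delta$ is a cocommutative coassociative coproduct, and $\Delta\mu=\sigma$ is the bialgebra axiom.

\begin{lem}\label{l:free}
Every $H$ of level $N-1$ is the truncation of a Hopf algebra. The modules $L$ and $Z$ are projective and commute with base change. They have the same rank, which depends only on the ranks of the $H_i$.
\end{lem}

\begin{proof}
Let $H^{\rm free}$ be the commutative algebra generated by $H_1,\ldots,H_{N-1}$, with the relations given by the products of weight $<N$. It agrees with $H$ in weights $<N$, and $H^{\rm free}_N=L$. The coproduct extends to it by the universal property.

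To prove that its graded pieces are projective, we can assume that $R$ is local, with residue field $k$. Choose a minimal homogeneous presentation of the algebra $H^{\rm free}\otimes k$. Its generators and relations have weights $<N$. By Borel's theorem \cite[Thm.~7.11]{MM}, over $\bar k$ this algebra is a tensor product of polynomial and truncated polynomial algebras in one variable. So the relations form a regular sequence.

Since the $H_i$ are free, the presentation lifts to a presentation of $H$ in weights $<N$, and hence to one of $H^{\rm free}$. A map of finite free $R$-modules which is injective over $k$ has free cokernel. Imposing the relations one at a time, we see that $H^{\rm free}$ is weightwise free, with Hilbert series of the form $\prod_{i<N}(1-t^i)^{c_i}$, $c_i\in\BZ$. Such a series is determined by its terms of degree $<N$. This proves the assertions about $L$. For $Z$, apply them to $H^*$.
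\end{proof}

\subsection{The action of Witt vectors}\label{ss:action}
\subsubsection{Recollections}
We use the following facts from \cite[\S1.2]{LM}. The spectrum of a Hopf algebra is a module over the big Witt ring scheme $W^{\rm big}$, in a unique way such that Teichm\"uller elements act through the grading. All graded homomorphisms are linear. Over $R$, the ring scheme $W$ is the factor of $W^{\rm big}$ cut out by an idempotent $\epsilon$, whose $N$-th ghost component is $1$ if $N$ is a power of $p$ and $0$ otherwise. Finally, the Hopf algebra
\[
A:=\cO(W_R)=R[x_0,x_1,\ldots]
\]
is isomorphic to its dual.

We write $\eta^*$ for the endomorphism of $H$ defined by a Witt vector $\eta$, and we call $H$ \emph{$p$-typical} if $\epsilon^*=\id$. Thus $p$-typical Hopf algebras are the same as weightwise finite $W$-modules.

\subsubsection{A formula for the coaction}
Identify $\cO(W^{\rm big})$ with the ring of symmetric functions, so that the point $\sum_i[t_i]$ is evaluation at $t_1,t_2,\ldots$ For a partition $\lambda$ of $N$, let $U_\lambda$ be the composite of the coproduct $H_N\to\bigotimes_iH_{\lambda_i}$ and the product (cf.~\cite{Pa}). The point $\sum_i[t_i]$ acts by the convolution of the maps $[t_i]^*$. So the coaction on $H_N$ is
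\[
f\mapsto\sum_\lambda\mathsf m_\lambda\otimes U_\lambda f,
\]
where $\mathsf m_\lambda$ is the monomial symmetric function. This formula makes sense at level $N$. By Lemma~\ref{l:free}, it satisfies the module axioms there.

The term with $\lambda=(N)$ is the $N$-th ghost component times the identity. Every other $U_\lambda$ has the form $\mu U'_\lambda\Delta$, where $U'_\lambda:Z\to L$ depends only on the truncation to level $N-1$. In particular, if $H$ is $p$-typical and $N=p^n$, then the coaction $c:H_N\to A_N\otimes H_N$ of $W$ is
\begin{equation}\label{e:coaction}
c(f)=w_n\otimes f+(1\otimes\mu)\psi(\Delta f),
\end{equation}
where $\psi=\sum_{\lambda\ne(N)}\epsilon^*\mathsf m_\lambda\otimes U'_\lambda$ is a map $Z\to A_N\otimes L$ depending only on that truncation.

\begin{lem}\label{l:typical}
Let $H$ be $p$-typical of level $N-1$.

(i) If $N$ is not a power of $p$, then $\sigma$ is invertible, and $H_N=L$ is the only $p$-typical extension of $H$ to level $N$.

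(ii) If $N$ is a power of $p$, then all extensions of $H$ to level $N$ are $p$-typical.
\end{lem}

\begin{proof}
On any extension, $\epsilon^*$ acts in weight $N$ by $\mu\phi\Delta$ in case (i), and by $1+\mu\phi\Delta$ in case (ii). Here $\phi:Z\to L$ does not depend on the extension. The extension $H_N=L$ is $p$-typical, because $\epsilon^*$ is multiplicative.

In case (i) this gives $\phi\sigma=1$, so $\sigma$ is invertible by Lemma~\ref{l:free}. Hence $\mu$ is always injective. If $\epsilon^*=\id$, it is also surjective.

In case (ii) it gives $\phi\sigma=0$. So $(\epsilon^*-1)^2=0$ on any extension. Since $\epsilon^*$ is idempotent, it is the identity.
\end{proof}

\subsection{Dieudonn\'e modules}\label{ss:Dieudonne}
In this subsection $R=k$ is an algebraically closed field.

\subsubsection{Schoeller's theorem}
For a $p$-typical $H$, put $D_n(H):=\Hom(\cO(W_{n+1}),H)$, where the homomorphisms are those of graded Hopf algebras. This is a $W(k)$-module, through the action on $W_{n+1}$. The projection $W_{n+1}\to W_n$ and the map $W_n\to W_{n+1}$ induced by multiplication by $p$ give linear maps
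\[
V:D_n\to D_{n-1},\qquad F:D_{n-1}\to D_n,\qquad FV=VF=p,
\]
where $D_{-1}:=0$. Schoeller's theorem \cite{Sch} says that $H\mapsto D(H)$ is an equivalence onto the category of all such diagrams of finite length $W(k)$-modules. (The usual formulation has semilinear $F$ and $V$. One passes to ours by twisting $D_n$ by the $n$-th power of Frobenius.)

The kernel of $V$ on $D_n(H)$ is the space of primitive elements of $H_{p^n}$, and the cokernel of $F$ is the space of indecomposables. One has $D_n(A)=W_{n+1}(k)$, with $F$ injective and $V$ surjective.

\subsubsection{Truncated version}\label{sss:truncated}
Likewise, $p$-typical Hopf algebras of level $N$ are equivalent to diagrams $(D_i)_{p^i\le N}$. Indeed, both truncation functors have fully faithful left adjoints: one is $H\mapsto H^{\rm free}$, and the other continues a diagram by $F=\id$, $V=p$. So both are localizations. They invert the same morphisms, namely those whose kernel and cokernel have no primitive elements of weight $\le N$.

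\subsubsection{Multiplicities}
Put $r_n:=\length D_n(H)-n$, so that $r_{-1}=1$. The simple $p$-typical Hopf algebras are $k[x]/(x^p)$ with $x$ of weight $p^n$. By d\'evissage, the Hilbert series of $H$ is
\begin{equation}\label{e:mult}
h_W(t)\cdot\prod_{n\ge0}\bigl(1+t^{p^n}+\cdots+t^{(p-1)p^n}\bigr)^{r_n-1}.
\end{equation}
At level $N$ this holds modulo $t^{N+1}$. So over any base the numbers $r_n$ are locally constant, and ``balanced'' means that all of them equal $1$.

\section{Classification of framed quasi-ideals}\label{s:framed}
\subsection{Formulation of the result}
Fix $\xi\in W_{\prim}(R)$.

\subsubsection{Truncated framed quasi-ideals}
A \emph{factorization of level $N$} is a $p$-typical Hopf algebra $H$ of level $N$ together with morphisms
\[
A\overset{d^*}\longrightarrow H\overset{m^*}\longrightarrow A,\qquad m^*d^*=\xi^*,
\]
where $A$ is truncated to level $N$. Consider the multiplicative map $c_d:=(d^*\otimes1)c$ from $H$ to $\bigoplus_iH_i\otimes H_i$. It expresses the operation $(x,y)\mapsto d(x)y$. Let $\beth$ be the difference between $c_d$ and its composite with the flip of the two factors. We say that the factorization is a \emph{framed quasi-ideal} if $\beth=0$.

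The identities $d(m(z))y=z\cdot\xi y$ and $d(y)m(z)=z\cdot m(d(y))$ give
\begin{equation}\label{e:flip}
(m^*\otimes1)\beth=\bigl(1\otimes(\xi^*-d^*m^*)\bigr)c.
\end{equation}
Evaluating the first factor at $1\in W$, we see that a framed quasi-ideal satisfies $d^*m^*=\xi^*$.

A weightwise finite quasi-ideal with a framing $m$ such that $d(m)=\xi$ is the same as a compatible system of framed quasi-ideals of all levels. So the next theorem classifies these objects.

\begin{thm}\label{t:tower}
Let $H$ be a framed quasi-ideal of level $N-1$.

(i) If $N$ is not a power of $p$, then $H$ extends uniquely to a factorization of level $N$, and this extension is a framed quasi-ideal.

(ii) Let $N=p^n$. Zariski-locally on $\Spec R$ there are a free module $E$ of rank $r_{n-1}$, an element $\gamma\in E$ and a linear map $\chi:E\to\wedge^2E$ with the following property. After any base change, the groupoid of extensions of $H$ to a framed quasi-ideal of level $N$ is equivalent to the groupoid of diagrams of vector bundles
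\[
E\overset{a}\longrightarrow E'\overset{b}\longrightarrow E
\]
such that $ba=w_n(\xi)\id_E$, $ab=w_n(\xi)\id_{E'}$, and
\begin{equation}\label{e:extra}
a(\gamma)\wedge f+(\wedge^2a)\chi(bf)=0\quad\mbox{for all }f\in E'.
\end{equation}
For the extension one has $r_n=\rk E'$.
\end{thm}

Formulas for $\gamma$ and $\chi$ are given in \S\ref{sss:end}. Equation \eqref{e:extra} is vacuous if $r_n\le1$.

Part (i) follows from Lemma~\ref{l:typical}(i). Indeed, $d^*$ and $m^*$ extend by functoriality of $\sigma$, and identities between multiplicative maps persist because $H_N$ and $A_N$ are spanned by products. From now on $N=p^n$ and $w:=w_n(\xi)$. Note that $w$ is nilpotent.

\subsection{The maps $\Theta$ and $\Psi$}
\subsubsection{Definition of $\Theta$}
Using $d^*$ and $m^*$ respectively, form the pushout and the pullback
\[
P:=L(H)\oplus_{L(A)}A_N,\qquad Q:=Z(H)\times_{Z(A)}A_N .
\]
We have $A_N=L(A)\oplus Rx_n$. By self-duality, $A_N\to Z(A)$ is surjective with kernel of rank $1$. So by Lemma~\ref{l:free}, $P$ and $Q$ are projective of the same rank $\rk L(H)+1$, and they commute with base change.

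Define $\Theta:P\to Q$ by the four maps
\[
L(H)\overset{\sigma}\to Z(H),\quad L(H)\overset{m^*}\to L(A)\to A_N,\quad A_N\to Z(A)\overset{d^*}\to Z(H),\quad A_N\overset{\xi^*}\to A_N .
\]
They are compatible because $m^*d^*=\xi^*$ at level $N-1$. By \S\ref{sss:LZ} and Lemma~\ref{l:typical}(ii), an extension of $H$ to a factorization of level $N$ is the same as a diagram
\begin{equation}\label{e:PQ}
P\overset{\alpha}\longrightarrow H_N\overset{\beta}\longrightarrow Q,\qquad\beta\alpha=\Theta .
\end{equation}
Here $\alpha=(\mu,d^*)$ and $\beta=(\Delta,m^*)$.

\begin{lem}\label{l:Psi}
There is a canonical map $\Psi:Q\to P$ such that for every diagram \eqref{e:PQ} one has
\begin{equation}\label{e:Psi}
d^*m^*-\xi^*=\alpha\Psi\beta-w\quad\mbox{on }H_N .
\end{equation}
It satisfies $\Psi\Theta=w$ and $\Theta\Psi=w$.
\end{lem}

\begin{proof}
Let $\psi_\xi:Z(H)\to L(H)$ be obtained from $\psi$ by evaluating at $\xi$. Let $\Psi$ be the composite $Q\to A_N\to P$ minus the composite $Q\to Z(H)\to L(H)\to P$ defined by $\psi_\xi$. Then \eqref{e:Psi} follows from \eqref{e:coaction}.

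The Hopf algebra endomorphisms $d^*m^*$ and $\xi^*$ agree in weights $<N$. They also agree after composing with $d^*$ on the right, or with $m^*$ on the left. So their difference in weight $N$ kills the image of $\alpha$ and is killed by $\beta$. Taking $(H_N,\alpha)=(P,\id)$ gives $\Psi\Theta=w$. Taking $(H_N,\beta)=(Q,\id)$ gives $\Theta\Psi=w$.
\end{proof}

Thus $(\Theta,\Psi)$ is a matrix factorization of $w$ in the sense of Eisenbud. We now show that it is locally trivial.

\begin{prop}\label{p:exact}
If $R=k$ is an algebraically closed field, then $\Ker\Theta=\im\Psi$, and this space has dimension $r_{n-1}$.
\end{prop}

\begin{proof}
Here $w=0$ and $\xi=p\eta$ with $\eta\in W(k)^\times$. Put $\mathsf A_i=D_i(A)$ and $\mathsf D=D_{n-1}(H)$. We write $d,m$ for the maps of Dieudonn\'e modules induced by $d^*,m^*$. Then $md=\xi$, and $dm=\xi$ on $\mathsf D$.

Let $H^P$ be the extension with $H_N=P$. It is initial among extensions of the pair $(H,d^*)$ to level $N$. By \S\ref{sss:truncated}, $D_n(H^P)$ is therefore the pushout of
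\[
\mathsf A_n\overset{F}\longleftarrow\mathsf A_{n-1}\overset{d}\longrightarrow\mathsf D .
\]
Indeed, write the elements of the pushout as $dz+Fx$ with $z\in\mathsf A_n$, $x\in\mathsf D$. The rule $V(dz+Fx)=dVz+px$ makes it the initial extension of the diagram. We have
\[
m(dz+Fx)=F(\eta Vz+mx),\qquad V(dz+Fx)=\eta^{-1}d(\eta Vz+mx).
\]
The space $\Ker\Theta$ consists of the primitive elements of $H^P_N$ killed by $m^*$, so it is $\Ker V\cap\Ker m\subset D_n(H^P)$. Since $F$ is injective on $\mathsf A_{n-1}$, it is the middle homology of the complex
\[
\mathsf A_{n-1}\xrightarrow{(F,-d)}\mathsf A_n\oplus\mathsf D\xrightarrow{(\eta V,m)}\mathsf A_{n-1}.
\]
The first arrow is injective and the second is surjective. Hence
\[
\dim\Ker\Theta=(n+1)+\length\mathsf D-2n=r_{n-1}.
\]

We know that $\im\Psi\subset\Ker\Theta$. Conversely, let $\zeta=dz+Fx\in\Ker\Theta$, and put $y'=-\eta^{-1}x$, so that $Vz=my'$. Choose a diagram \eqref{e:PQ} with $\alpha$ injective and $\beta$ surjective, for example with $H_N=P\oplus Q$. For this extension there is $y\in D_n(H)$ with $Vy=y'$ and $my=z$. Indeed, to give such a homomorphism $y:k[x_0,\ldots,x_n]\to H$ is to give $y(x_n)\in H_N$ with prescribed image $(y'(\Delta x_n),z(x_n))$ in $Q$. Then
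\[
(dm-\xi)y=dz-\eta FVy=dz+Fx .
\]
The Witt vectors $dmy$ and $\xi y$ have the same first $n$ coordinates. So the last coordinate of their difference is $(d^*m^*-\xi^*)y(x_n)$. By \eqref{e:Psi}, we get $\alpha\Psi\beta(y(x_n))=\alpha(\zeta)$. Hence $\zeta\in\im\Psi$.
\end{proof}

\begin{cor}\label{c:normal}
Zariski-locally there are isomorphisms $P\simeq P_0\oplus E\simeq Q$, with $E$ free of rank $r_{n-1}$, under which $\Theta=1\oplus w$ and $\Psi=w\oplus1$.
\end{cor}

\begin{proof}
Near a given point we can write $\Theta=1\oplus\Theta_1$, where $\Theta_1$ is a map of free modules vanishing at the point. By Proposition~\ref{p:exact}, these modules have rank $r_{n-1}$. The equations $\Psi\Theta=w$ and $\Theta\Psi=w$ force $\Psi=w\oplus\Psi_1$. By the same proposition, $\Psi_1$ is invertible near the point. Use it to identify its source with its target.
\end{proof}

\subsubsection{Example}
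Let $p=2$ and $n=1$. Suppose that $H_1=Ry$, $d^*x_0=ay$ and $m^*y=bx_0$, so that $ab=\xi_0$. Use the basis $y^2,x_1$ of $P$. As coordinates on $Q$, use the coefficients of $x_0^2$ and $y\otimes y$. Then
\[
\Theta=\begin{pmatrix}b^2&\xi_1\\2&-a^2\end{pmatrix},\qquad
\Psi=\begin{pmatrix}a^2&\xi_1\\2&-b^2\end{pmatrix}.
\]
Their product is $\xi_0^2+2\xi_1=w_1(\xi)$. In this case Corollary~\ref{c:normal} is a consequence of the invertibility of $\xi_1$.

\subsection{Proofs of Theorems~\ref{t:tower} and \ref{t:B}}
\subsubsection{End of the proof of Theorem~\ref{t:tower}}\label{sss:end}
Fix decompositions as in Corollary~\ref{c:normal}. Given \eqref{e:PQ}, let $E'$ be the kernel of $H_N\to Q\to P_0$. Then
\begin{equation}\label{e:blocks}
H_N=P_0\oplus E',\qquad\alpha=1\oplus a,\qquad\beta=1\oplus b,\qquad ba=w.
\end{equation}
This identifies diagrams \eqref{e:PQ} with factorizations of $w\id_E$. By \eqref{e:Psi}, the equation $d^*m^*=\xi^*$ is equivalent to $ab=w$. It holds for framed quasi-ideals, so let us assume it and study $\beth$ in weight $N$.

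The map $\beth$ kills products, since it vanishes in lower weights. It kills $d^*A_N$, since $W$ is commutative. So it kills $P_0$. Next, both $d(x)y$ and $d(y)x$ are additive in $x$. Hence the reduced coproduct in the first factor of either map is expressed through its values in lower weights, and so $(\Delta\otimes1)\beth=0$. By \eqref{e:flip}, also $(m^*\otimes1)\beth=0$. Thus $\beth$ takes values in $\Ker(\beta\otimes1)\subset E'\otimes H_N$. Being antisymmetric, it takes values in $E'\otimes E'$.

So $\beth=0$ if and only if $c_d(f)$ has zero image in $\wedge^2E'$ for all $f\in E'$. Let $\gamma$ be the image of $w_n\in A_N$ under $A_N\to P\to E$. Let $\chi$ be the composite
\[
E\subset Q\to Z(H)\overset{\psi}\longrightarrow A_N\otimes L(H)\to P\otimes P\to\wedge^2E.
\]
By \eqref{e:coaction}, the image of $c_d(f)$ in $\wedge^2E'$ is the left side of \eqref{e:extra}.

Finally, the exponent of $(1-t^N)^{-1}$ in \eqref{e:mult} is $r_n-r_{n-1}+1$. By the proof of Lemma~\ref{l:free}, it is also $\rk H_N-\rk L(H)=\rk E'-\rk E+1$. So $r_n=\rk E'$. \qed

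\subsubsection{Proof of Theorem~\ref{t:B}}\label{sss:proofB}
We can assume that $S=\Spec R$. We classify balanced factorizations by induction on the level, and show at the same time that they are framed quasi-ideals. If $N$ is not a power of $p$, use Theorem~\ref{t:tower}(i); the extension is balanced by Lemma~\ref{l:free}.

Let $N=p^n$. Then $\rk E=r_{n-1}=1$, and $\rk P=\rk A_N$ by Lemma~\ref{l:free}. So a diagram \eqref{e:PQ} is balanced if and only if $E'$ in \eqref{e:blocks} is a line bundle. In that case $ba=w$ implies $ab=w$, and \eqref{e:extra} is vacuous. So the extension is a framed quasi-ideal, and locally such extensions are the same as factorizations of $w$ through a line bundle.

Let us remove the local choices. The adjugate of $\Theta$ is a map $Q\to P\otimes\det Q\otimes(\det P)^{-1}$. In the decompositions of Corollary~\ref{c:normal} it equals $w\oplus1$. So there is a unique isomorphism $\det Q\simeq\det P$ which turns it into $\Psi$, and under this isomorphism $\det\Theta=w$. Put
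\[
\sL_n:=\det P\otimes(\det H_N)^{-1},\qquad v_n^-:=\det\alpha,\qquad v_n^+:=\det\beta .
\]
Locally $(\sL_n,v_n^-,v_n^+)$ is the transpose of $(E',a,b)$. The construction respects base change and isomorphisms of the data of level $N-1$. So the groupoid of balanced factorizations of level $N$ is the product of the one of level $N-1$ and the groupoid of factorizations of $w_n(\xi)$. Passing to the limit gives the equivalence.

On a geometric fiber, $\im(d)$ contains $\xi W=VW$. So $d$ fails to be primitive exactly when $d^*$ is injective, or equivalently bijective. If $d^*$ is bijective in weights $<p^n$, then $P=A_N$ and $\alpha=d^*$. By induction, $d^*$ is bijective if and only if all $v_n^-$ are nonzero. \qed

\section{$\Sigma''$ as a substack of $\Xi''$}\label{s:position}
\subsection{Reading $v_n^\pm$ from the band}

\begin{lem}\label{l:band}
Let $(M,d,m)$ be a framed object of $\Xi'(k)$, with $k$ algebraically closed. Let $e$ be its index. Put $G=\Ker d$, graded as a $W$-module, and let $n>e$. Then

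(i) $v_n^-\ne0$ if and only if $\cO(G)$ has no indecomposables of weight $p^n$;

(ii) $v_n^+\ne0$ if and only if $\cO(G)$ has no primitive elements of weight $p^n$.
\end{lem}

\begin{proof}
Let $H=\cO(M)$. Then $\cO(G)=H\otimes_Ak$, so its space of indecomposables of weight $p^n$ is the cokernel of $\alpha$. This proves (i).

For (ii) we use the notation of Proposition~\ref{p:exact}. We have $D_n(\cO(G))=D_n(H)/d\mathsf A_n$. The condition $v_n^+=0$ means that some nonzero $y\in D_n(H)$ satisfies $Vy=my=0$. For $i\ge e$, the map $d$ kills $\Ker(V|\mathsf A_i)=p^i\mathsf A_i$, because this space is spanned by $x_0^{p^i}$.

Suppose such a $y$ exists. If $y=dz$, then $\xi z=my=0$, so $z\in p^n\mathsf A_n$ and $y=0$. Hence $y$ gives a nonzero primitive element of $\cO(G)$.

Conversely, take a nonzero element of $D_n(\cO(G))$ killed by $V$. Since $V:\mathsf A_n\to\mathsf A_{n-1}$ is surjective, it has a lift $y$ with $Vy=0$. Then $my\in p^n\mathsf A_n$, so $my=\xi z$ with $z\in p^{n-1}\mathsf A_n$. As $n-1\ge e$, we have $Vdz=dVz=0$. So $y-dz$ is a nonzero element killed by $V$ and $m$.
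\end{proof}

\subsection{Proof of Theorem~\ref{t:criterion}}\label{ss:criterion}
\subsubsection{Necessity}
By \cite[Cor.~3.10.3]{Dr}, an admissible module is locally a base change of $F:W\to W^{(1)}$ along an endomorphism of $W^{(1)}$. Since $A$ is a free graded module over $F^*A$, it is balanced.

The three geometric points of $\Sigma'$ are listed in \cite[Lemma~5.2.2]{Dr}. They are primitive in our sense. The first two have band $W^{(F)}$, and the third has the same cone as the first by \cite[\S5.8]{Dr}. So $\Sigma'\subset\Xi'$, and necessity follows from Proposition~\ref{p:converse}.

\subsubsection{Sufficiency}
Let $\sR$ satisfy the conditions of the theorem. It is balanced, so it is an object of $\Xi''(S)$. Membership in the substack $\Sigma''$ is a local property. So we can assume that $\sR$ has a presentation $\theta$ whose fiber $(M,d)$ has a framing $m$.

Fix a point of $S$, and let $e$ be the index there. By \S\ref{sss:etale}, near this point $\theta=\theta'F^e$ for a presentation $\theta'$. The image of $m$ is a framing of the fiber of $\theta'$. So we can assume that $e=0$.

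The primitive elements of $\cO(\BG_a^\sharp)$ have weight $1$. So by Lemma~\ref{l:band}, $v_1^+$ is nonzero at our point. Shrink $S$ so that it is invertible. Then $v_1^-$ vanishes at all points, so the index is everywhere $\le1$, by the last paragraph of \S\ref{sss:proofB}. By Lemma~\ref{l:band} again, $v_n^+$ is invertible for all $n\ge1$.

Following \cite[\S5.14]{Dr}, let $M_1$ be the pushout of $W_S\hookleftarrow W_S^{(F)}\to\sL_0^\sharp$ along $v_0^+$. Map it to $W_S$ by $\xi$ and $v_0^-$. This is an object of $\Sigma'(S)$, framed by the map $W_S\to M_1$. It has the same $\xi$ and the same $(\sL_0,v_0^\pm)$ as $M$.

On a geometric fiber, an additive function of weight $>1$ on $M_1$ vanishes on $\sL_0^\sharp$. So it is zero if it vanishes on the image of $W$. This means that for $M_1$, too, $v_n^+$ is invertible for all $n\ge1$. A factorization of $w_n(\xi)$ with $v_n^+$ invertible is unique up to isomorphism. So $(M,d)$ is isomorphic to $M_1$ by Theorem~\ref{t:B}. \qed

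\subsection{Proof of Theorem~\ref{t:points}}
By \S\ref{sss:etale}, a balanced ring line over $k$ has a unique presentation of index $0$. The framings with $d(m)=p$ form a torsor under $G(k)$; it is non-empty because $G$-torsors over $k$ are trivial. By Theorem~\ref{t:B}, the ring line is some $\sR_\kappa$. It remains to see how $\kappa$ depends on the framing.

Each $D_n(\cO(G))$ has length $1$. By Lemma~\ref{l:band}, for $n\ge1$ we have $\kappa_n=-$ if and only if $F:D_{n-1}(\cO(G))\to D_n(\cO(G))$ is nonzero. We have $\kappa_n=+$ if and only if the map $V$ in the opposite direction is nonzero. So these symbols depend only on $G$. They are all $+$ exactly when $G\simeq\BG_a^\sharp$, and (ii) follows from Theorem~\ref{t:criterion}.

Let $y$ generate $H_1$. Then $v_0^+$ is the value of the additive function $y$ at $m$. If $\kappa_n\ne-$ for some $n\ge1$, then $y$ is nilpotent on $G$, so this value does not depend on $m$. Otherwise $G=\Spec k[y]$, and the value is arbitrary. This proves (i).

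For (iii), factor $p$ as $1\cdot p$, $\sqrt p\cdot\sqrt p$ or $p\cdot1$ according to $\kappa_n$. This gives the lift. Multiplying all $v_n^\pm$ by the coordinate on $\BA^1_k$ gives the family.

For (iv), pass to a cover on which the ring line is the cone of a weightwise finite $M$. By \eqref{e:hilb}, the balanced locus there is defined by $h_M=h_W$, so it is an intersection of open and closed subsets. Hence the balanced locus in the base is closed and stable under generization. In a noetherian scheme such a subset is open. \qed

\subsection{Examples}
\subsubsection{Ramified Witt vectors}\label{sss:ramified}
Let $K$ be a local field with uniformizer $\varpi$ and residue field $\BF_q$, where $q$ is a power of $p$. Let $W_K$ be the ring scheme of ramified Witt vectors \cite[\S1.2]{FF}; its coordinate $x_i$ has weight $q^i$. Let $S$ be an $\cO_K$-scheme on which $\varpi$ is nilpotent, and let $\xi\in W_K(S)$ have $x_0$ nilpotent and $x_1$ invertible.

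On a geometric fiber, multiplication by $\xi$ has image $VW_K$ and kernel
\[
\Spec k[x_0,x_1,\ldots]/(x_0^q,x_1^q,\ldots).
\]
The proof of Proposition~\ref{p:converse} applies without change and shows that $\Cone(W_K\overset{\xi}\to W_K)$ is a ring line. It is balanced, because each weight has a unique expansion in base $q$. So by Theorem~\ref{t:A}, the analog of $\Sigma$ for $K$ maps to $\Xi''$. In particular, the ring stacks of equal characteristic and the prismatic ones lie in the same connected component.

\subsubsection{$\Sigma''$ is neither open nor closed}
Over $\Spec k[t]$ take $\xi=p$, $v_n^-=0$ and $v_n^+=t-c_n$, where the $c_n\in k$ are distinct. The fiber at a point comes from $\Sigma''$ if and only if the point is not one of $c_1,c_2,\ldots$

\subsubsection{Flat charts are not enough}
Let $I\subset k(t)$ be the $k[t]$-module generated by all $(t-c)^{-1}$, $c\in k$. It is free of rank $1$ over each local ring, but it is not projective. Let $G$ be the spectrum of its divided power algebra, and let $\sR=\Cone(G\overset{0}\to\BG_a)$. The map $\BA^1\to\sR$ is affine, flat and bijective on geometric points, and all the bands are $\BG_a^\sharp$. But this map is not locally free, so $\sR$ is not a ring line by Proposition~\ref{p:fiber}. Thus Theorems~\ref{t:A} and \ref{t:criterion} would be false if Definition~\ref{d:line} required only flatness.

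\end{document}
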